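# Shifted products that are perfect powers: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ne0$, and let $A\subseteq[1,N]$ be a set of integers such that $ab+n$ is a perfect power for all distinct $a,b\in A$. Croot and Yip proved that $|A|\ll\exp(L(\log\log|n|)^2)+\log N$, using linear forms in logarithms, Weil's bound, Linnik's theorem and earlier results on Diophantine tuples. We give a short self-contained proof from one determinant estimate and double counting. It yields the stronger bound $|A|\ll(\log 2|n|)^{10}+\log N/\log\log N$. We also reprove their other main theorem, on powers of bounded exponent.

## 1. Introduction

Let $n\neq0$ be an integer and let $2\le d\le\infty$. A set $A$ of positive integers has *property $D_{\le d}(n)$* if, for all distinct $a,b\in A$, we have $ab+n=x^k$ for some integers $x\ge1$ and $2\le k\le d$. All implied constants in this paper are absolute, and $p,q$ denote primes.

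### Previous results

For $n=1$, Gyarmati, Sárközy and Stewart [GSS] showed that a set $A\subseteq[1,N]$ with property $D_{\le\infty}(1)$ has size $O((\log N)^2/\log\log N)$. After several improvements, Gyarmati and Stewart [GS] obtained $O(\log N)$, and Stewart [S] obtained $O((\log N)^{2/3}(\log\log N)^{1/3})$. For finite $d$, Bugeaud and Gyarmati [BG] proved that property $D_{\le d}(1)$ forces $|A|\ll(d/\log d)^2$.

For general shifts, let $f(x)$ be the largest size of a set $A\subseteq[1,x]$ with property $D_{\le\infty}(n)$ for some $1\le n\le x$. Bérczes, Dujella, Hajdu and Luca [BDHL] proved that $f(x)\le x^{2/3+o(1)}$. The best bounds known to us are the two main theorems of Croot and Yip [CY, Theorems 2.2 and 2.1]. With $L$ an absolute constant, they are
$$|A|\ll\exp\big(L(\log\log|n|)^2\big)+\log N\tag{1}$$
for $A\subseteq[1,N]$ with property $D_{\le\infty}(n)$, and Theorem 2 below. We know of no other proof of either.

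### What is new

**Theorem 1.** *If $N\ge3$ and $A\subseteq[1,N]$ has property $D_{\le\infty}(n)$, then*
$$|A|\ll(\log 2|n|)^{10}+\frac{\log N}{\log\log N}.$$

This implies (1), because $10y\le y^2+25$ for all real $y$. It also gives $f(x)\ll(\log x)^{10}$. In [CY], a polylogarithmic bound for $f(x)$, with exponent 4, was obtained only under the Lander–Parkin–Selfridge conjecture. We have not optimized our exponent. For $n=1$, Stewart's bound remains stronger.

**Theorem 2** (Croot–Yip). *There is an absolute constant $L$ such that, if $2\le d<\infty$ and $A$ has property $D_{\le d}(n)$, then*
$$|A|\ll\frac{d^2}{(\log d)^2}+e^{Ld}\log|n|.$$

The main point of this paper is the simplicity of the proofs. The table lists the results that each proof quotes, apart from textbook facts such as Chebyshev's bounds and the size of Gauss sums.

| | Quoted in [CY] | Quoted here |
|---|---|---|
| (1), Theorem 1 | Baker–Wüstholz; Weil's bound; Linnik's theorem; the larger sieve; theorems of Dujella [D] and Yip [Y]; four extremal graph lemmas | nothing |
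| Theorem 2 | Linnik's theorem; the larger sieve; Vinogradov's bound; [D] and [Y]; two extremal graph lemmas | Linnik's theorem |

The main observation is the following. If $a_jb+n=x_j^p$ for $0\le j\le s$, and $a_j,b,|n|\le M$, then the ratios $x_j/x_0$ give $p^s$ monomials of height only $M^{O(s)}$. A determinant therefore limits the number of such $b$ as soon as $p^s$ is somewhat larger than $s\log M$. Since $\sum p^{-2}$ converges, some exponent $p$ occurs for a proportion $\gg p^{-2}$ of all pairs. Finding $a_0,\dots,a_s$ then costs a factor of about $p^{2(s+1)}$, which is polylogarithmic in $M$.

Theorem 1 is proved in Sections 2–4, and Theorem 2 in Section 5. The last step of Section 5 is a shortened form of the sieve argument of [CY]. As a by-product we settle a question on bipartite Diophantine tuples that is recorded as open in [CY] (Corollary 10).

## 2. Two tools

The first tool is the counting argument of Kővári, Sós and Turán [KST].

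**Lemma 3.** *Let $E_1,\dots,E_\nu$ be subsets of an $m$-element set. Suppose that any $s+1$ distinct elements lie together in at most $t$ of the $E_i$. Then*
$$\sum_i|E_i|\le s\nu+\nu m\,(t/\nu)^{1/(s+1)}.$$

*Proof.* Counting ordered $(s+1)$-tuples of distinct elements gives $\sum_i\max(|E_i|-s,0)^{s+1}\le tm^{s+1}$. Now apply Hölder's inequality. ∎

We use the lemma as follows. Let $A$ have property $D_{\le d}(n)$, with $|A|=m<\infty$. Colour each pair $\{a,b\}\subseteq A$ by the least prime $p$ for which $ab+n$ is a $p$-th power. Put
$$E_{b,p}=\{a\in A: a<b,\ \{a,b\}\text{ has colour }p\},\qquad e_p=\sum_{b\in A}|E_{b,p}|.$$
Then $\sum_pe_p=\binom m2$.

For $s\ge1$, call a positive integer $b$ a *$p$-neighbour* of the positive integers $a_0<\dots<a_s$ if there are positive integers $x_j$ with
$$a_jb+n=x_j^p\qquad(0\le j\le s).$$
In that case $x_s\ge2$, so $2^p\le a_sb+n$. If all choices of $a_0<\dots<a_s$ in $A$ have at most $t$ $p$-neighbours $b\in A$ with $b>a_s$, then Lemma 3 gives
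$$e_p\le sm+m^2(t/m)^{1/(s+1)}.\tag{2}$$

The second tool is a simple form of the determinant method of Bombieri and Pila [BP] and of Laurent [La]. Write $\|\cdot\|$ for the maximum norm. A *denominator* of $w\in\mathbb Q^S$ is a positive integer $k$ with $kw\in\mathbb Z^S$.

**Lemma 4.** *Let $S\ge2$ be an integer, and suppose that $H\ge3S$, $0<\varepsilon\le\frac12$ and $\varepsilon^S<H^{-12}$. Let $\Phi$ be a holomorphic map from the disc $|z|<1$ to $\mathbb C^S$ with $\|\Phi\|\le H$. Let $W\subseteq\mathbb Q^S$. Suppose that each $w\in W$ has a denominator at most $H$ and satisfies $\|w-\Phi(z)\|\le\varepsilon^S$ for some $|z|\le\varepsilon$. Then some nonzero linear form vanishes on $W$.*

*Proof.* Write $\Phi(z)=\sum_i c_iz^i$. Cauchy's estimate gives $\|c_i\|\le H$. So, for $w$ and $z$ as in the statement and $0\le r<S$,
$$\Big\|w-\sum_{i<r}c_iz^i\Big\|\le\varepsilon^S+2H\varepsilon^r\le3H\varepsilon^r.$$
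Hence an $S\times S$ matrix with rows in $W$ is within $3SH\varepsilon^r$, in operator norm, of a matrix of rank at most $r$. Its $(r+1)$-th singular value is therefore at most $H^2\varepsilon^r$. Multiplying these bounds, its determinant has absolute value at most
$$H^{2S}\varepsilon^{S(S-1)/2}\le(H^2\varepsilon^{S/4})^S<H^{-S}.$$
The determinant is a rational number with denominator at most $H^S$, so it is zero. Thus $W$ does not span $\mathbb Q^S$. ∎

## 3. Small elements

For a $p$-neighbour $b$ of $a_0<\dots<a_s$, put
$$u(b)=\frac{a_0b}{a_0b+n}>0,\qquad \mu_j=\frac{a_j}{a_0}-1.$$
Then $\mu_1,\dots,\mu_s$ are distinct and positive, and
$$(x_j/x_0)^p=1+\mu_ju(b).\tag{3}$$
Since $n\ne0$, different $b$ give different values $u(b)$.

**Lemma 5.** *Let $M\ge\max(|n|,5)$ and $a_0<\dots<a_s\le M$. Let $u_0>0$ and $0<\varepsilon\le\frac12$, and suppose that $\varepsilon^{p^s}<M^{-36s}$. Then fewer than $sp^s$ of the $p$-neighbours $b\le M$ satisfy $|u(b)/u_0-1|\le\varepsilon$.*

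*Proof.* Let $B$ be the set of these $b$, and assume that it is nonempty. Put $S=p^s$ and $H=M^{3s}$. For $b\in B$ we have $x_j^p\le M^2+M\le M^3/4$. In particular $3p\le M^3$, so $H\ge3S$.

On the half-plane $\operatorname{Re}u>0$, define $\varphi_j(u)=(1+\mu_ju)^{1/p}$ by the principal branch. Consider the $S$ monomials
$$\varphi^\lambda=\varphi_1^{\lambda_1}\cdots\varphi_s^{\lambda_s}\qquad(0\le\lambda_j<p),$$
and let $\Phi(z)=\big(\varphi^\lambda(u_0+u_0z)\big)_\lambda$. For any $b\in B$ we have $u_0\le2u(b)$. Hence, for $|z|<1$,
$$|1+\mu_j(u_0+u_0z)|\le4(1+\mu_ju(b))\le M^3,$$
and so $\|\Phi\|\le H$. By (3), the vector $\Phi(u(b)/u_0-1)$ is rational, with denominator $x_0^{ps}\le H$. Lemma 4 now gives a nonzero polynomial $F(T_1,\dots,T_s)$, of degree less than $p$ in each variable, such that $F(\varphi_1,\dots,\varphi_s)$ vanishes at $u(b)$ for every $b\in B$.

Form the product
$$G(u)=\prod_{\zeta_1^p=\dots=\zeta_s^p=1}F\big(\zeta_1\varphi_1(u),\dots,\zeta_s\varphi_s(u)\big).$$
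By symmetry it is a polynomial in $\varphi_1^p,\dots,\varphi_s^p$, and hence a polynomial in $u$ of degree less than $sS$.

Analytic continuation around $-1/\mu_j$ multiplies $\varphi^\lambda$ by $e^{2\pi i\lambda_j/p}$. The $\varphi^\lambda$ are thus simultaneous eigenvectors with different systems of eigenvalues, so they are linearly independent over $\mathbb C$. Therefore no factor of $G$ vanishes identically, and $G\ne0$. Since $G$ vanishes at the $|B|$ points $u(b)$, we get $|B|<sS$. ∎

**Proposition 6.** *If $M\ge\max(|n|,2)$ and $A\subseteq[1,M]$ has property $D_{\le\infty}(n)$, then $|A|\ll(\log M)^{10}$.*

*Proof.* We may assume that $M$ is large. Put $\ell=\log M$, and suppose that $m=|A|\ge\ell^{10}$. Every colour $p$ satisfies $2^p\le M^3$, so $p\le5\ell$. Given such a $p$, let $s$ be the least positive integer with $p^s>52s\ell$. Then
$$s\ll\log\ell,\qquad p^{s-1}\le52s\ell,\qquad 2^{-p^s}<M^{-36s}.$$

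Take any $a_0<\dots<a_s$ in $A$. For their $p$-neighbours $b\le M$, the values $u(b)$ lie in $[M^{-3},M^2]$. This interval is covered by $O(\ell)$ intervals of the form $[u_0/2,3u_0/2]$. By Lemma 5 with $\varepsilon=\frac12$, the number of these neighbours is at most some $t\ll\ell sp^s$. Now
$$tp^{2(s+1)}\ll\ell s\,p^5\,(p^{s-1})^3\ll\ell^9s^4,$$
so $tp^{2(s+1)}\le m$ for large $M$. By (2), $e_p\le sm+m^2/p^2$. Summing over $p\le5\ell$ gives
$$\binom m2\le m^2\sum_p\frac1{p^2}+O(m\ell\log\ell).$$
This is impossible for large $M$, because $\sum_pp^{-2}<\frac14+\big(\frac{\pi^2}8-1\big)<0.49$. ∎

## 4. Large elements

As in [GS] and [CY], we work in intervals $[X,X^2]$ and count monochromatic paths of length two for the large colours. Put
$$s_p=11\quad(p<20),\qquad s_p=1\quad(p>20).$$
The case $p>20$ of the next lemma is a familiar gap principle; compare [GSS].

**Lemma 7.** *Let $X\ge4n^2$, $s=s_p$ and $a_0<\dots<a_s\le X^2$. Then there are $O(1)$ $p$-neighbours in $[X,X^2]$, and at most one if $p>20$.*

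*Proof.* Let $p<20$. A neighbour $b\ge X$ satisfies $|u(b)-1|\le2|n|/X\le X^{-1/2}$. Apply Lemma 5 with $M=X^2$, $u_0=1$ and $\varepsilon=X^{-1/2}$. Its hypothesis holds because $p^{11}/2\ge1024>72\cdot11$.

Let $p>20$. For a neighbour $b\in[X,X^2]$, put $\rho=x_1/x_0>1$. Since $\rho^p=\frac{a_1}{a_0}\cdot\frac{1+n/(a_1b)}{1+n/(a_0b)}$, we have
$$x_0,x_1\le X^{5/p},\qquad \Big|p\log\rho-\log\frac{a_1}{a_0}\Big|\le\frac{2|n|}{a_0b}\le\frac1{a_0\sqrt X}.\tag{4}$$
By (3), a second neighbour would give a ratio $\rho'\ne\rho$, and (4) would give $|\log(\rho/\rho')|<X^{-1/2}$. But $\rho/\rho'$ is a quotient of two distinct positive integers that are at most $X^{10/p}\le X^{1/2}$. Hence $|\log(\rho/\rho')|\ge X^{-1/2}$, a contradiction. ∎

The next lemma replaces the appeal to linear forms in logarithms. Its proof is Schneider's method, with a zero estimate of the kind used in [LMN]. Working with three primes instead of two leaves enough room for crude estimates.

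**Lemma 8.** *Let $\ell$ be larger than a suitable absolute constant, and let $\theta\in\mathbb R$. There are at most two primes $p\in[\sqrt\ell,8\ell]$ for which some rational $\rho>1$, with numerator and denominator at most $e^{5\ell/p}$, satisfies $|p\log\rho-\theta|\le e^{-\ell}$.*

*Proof.* Suppose that there are three such primes $p_1,p_2,p_3$, with rationals $\rho_1,\rho_2,\rho_3$. Then $|\theta|\le6\ell$. Put
$$R=\lfloor\ell^{1/12}\rfloor,\qquad S=R^{12}\le\ell,\qquad T=12R^{-2}\le1.$$
For integer vectors $v\in[0,2R^4)^3$, define
$$\tau_v=\frac{v_1}{p_1}+\frac{v_2}{p_2}+\frac{v_3}{p_3},\qquad y_v=\rho_1^{v_1}\rho_2^{v_2}\rho_3^{v_3}.$$
Then $0\le\tau_v\le T/2$ and $|\log y_v-\theta\tau_v|\le e^{-\ell}$. With indices $0\le i<R^{11}$ and $0\le j<R$, let
$$w_v=(\tau_v^iy_v^j)_{i,j}\in\mathbb Q^S,\qquad \Phi(z)=\big((Tz)^ie^{j\theta Tz}\big)_{i,j}.$$
On the unit disc we have $\|\Phi\|\le\exp(O(R^{11}))$, and hence
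$$\|w_v-\Phi(\tau_v/T)\|\le\exp\big(O(R^{11})-\ell\big)\le2^{-S}.$$
The denominators of $\rho_1,\rho_2,\rho_3$ are $\exp(O(R^6))$, and each occurs in $w_v$ to a power at most $2R^5$. So $w_v$ has a denominator at most $(p_1p_2p_3)^{R^{11}}\exp(O(R^{11}))$.

Thus Lemma 4 applies with $\varepsilon=\frac12$ and $H=\exp(O(R^{11}\log R))$. It gives a nonempty set $J\subseteq\{0,\dots,R-1\}$ and nonzero polynomials $F_j$ of degree less than $R^{11}$ such that
$$\sum_{j\in J}F_j(\tau_v)y_v^j=0\qquad\text{for all }v.\tag{5}$$

Consider the polynomial
$$G(\tau)=\det\Big(F_j(\tau+h/p_1)\,\rho_1^{hj}\Big)_{0\le h<|J|,\ j\in J}.$$
Its leading coefficient is the product of those of the $F_j$, times the Vandermonde determinant of the distinct numbers $\rho_1^j$. So $G\neq0$ and $\deg G<R^{12}$.

Let $v\in[0,R^4)^3$. Applying (5) to the vectors $v+(h,0,0)$ shows that the matrix above, at $\tau=\tau_v$, annihilates $(y_v^j)_{j\in J}$. Hence $G(\tau_v)=0$. These $R^{12}$ numbers $\tau_v$ are distinct, because $p_1,p_2,p_3$ are distinct primes exceeding $R^4$. This is a contradiction. ∎

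**Proof of Theorem 1.** Let $X_0=\max(4n^2,C_0)$, where $C_0$ is a large absolute constant. By Proposition 6, $A$ has $O((\log2|n|)^{10})$ elements up to $X_0$.

Fix $X\ge X_0$ and put $\ell=\log X$. Apply the notation of Section 2 to the set $A\cap[X,X^2]$, of size $m$. All colours satisfy $2^p\le X^5$, so $p\le8\ell$. Lemma 7 and (2) give
$$e_p\ll m^{23/12}\quad(p<20),\qquad e_p\ll m^{3/2}\quad(p>20).\tag{6}$$

We use (6) for $p<\sqrt\ell$, and treat the colours $p\ge\sqrt\ell$ together. For these colours there are at most $\kappa m$ sets $E_{b,p}$, where $\kappa=\pi(8\ell)$. A pair $a_0<a_1$ lies in at most two of these sets. Indeed, since $a_0\ge X$, inequality (4) and Lemma 8 with $\theta=\log(a_1/a_0)$ leave at most two choices of $p$, and Lemma 7 leaves at most one $b$ for each. By Lemma 3,
$$\sum_{p\ge\sqrt\ell}e_p\le\kappa m+\sqrt{2\kappa}\,m^{3/2}.$$
Altogether,
$$\binom m2\ll m^{23/12}+\big(\pi(\sqrt\ell)+\sqrt\kappa\big)m^{3/2}+\kappa m.$$
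By Chebyshev's bound, it follows that
$$m\ll\pi(\sqrt\ell)^2+\kappa\ll\frac{\log X}{\log\log X}.$$
Finally, sum over the values $X=X_0^{2^i}\le N$ with $i\ge0$. The bounds grow geometrically, so their sum is $O(\log N/\log\log N)$. ∎

## 5. Bounded exponents

For Theorem 2 we remove the upper limit $X^2$ from Lemma 7. The argument is the Thue–Siegel method, with Padé approximations of the type used by Rickert [R]. Viewing the remainder as a divided difference gives both its size and its nonvanishing.

**Lemma 9.** *Let $s=s_p$. Any $a_0<\dots<a_s$ have $O(1)$ $p$-neighbours $b\ge\max(a_s,4n^2)$.*

*Proof.* Let $K$ be the least such neighbour, if there is one. Then $a_j,|n|\le K$ and $p\le K^3$. We show that, for a large absolute constant $C$, there are no two neighbours $b,c$ with
$$b\ge K^C,\qquad c\ge b^{52}.$$
The neighbours in question are then covered by $O(1)$ intervals $[X,X^2]$ with $X\ge K$, and Lemma 7 completes the proof.

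Suppose that such $b,c$ exist, with $a_jb+n=x_j^p$ and $a_jc+n=y_j^p$. Let $D$ be the largest integer with $b^{(s+2)D}\le c$. Then $D\ge4$, so $c<b^{5(s+2)D/4}$. For both values of $s_p$, this gives
$$c^{1/p}\le b^{(s-1/2)D}.\tag{7}$$
Write $U\lesssim V$ if $U\le K^{C'D}V$ for an absolute constant $C'$ that does not depend on $C$.

*A small linear form from $b$.* Put $\omega=D-1/p$ and $h=(s+1)D-1$. For $0\le i\le h$, the number $p^{2i}\binom\omega i$ is a nonzero integer. This is because $\omega\notin\mathbb Z$, $\omega$ is a $q$-adic integer for every $q\ne p$, and $p$ divides $i!$ at most $i$ times. Also $|\binom\omega i|\le2^{D+i}$. Hence $1\lesssim|\binom\omega i|\lesssim1$.

Let $I$ be the divided difference of the function $x\mapsto(b+x)^\omega$ at the nodes $\alpha_j=n/a_j$ $(0\le j\le s)$, each repeated $D$ times. By the mean value theorem for divided differences, $I=\binom\omega h(b+\xi)^{\omega-h}$ for some $|\xi|\le|n|\le b/2$. Since $\omega-h=1-1/p-sD$, we get
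$$b^{-sD}\lesssim|I|\lesssim b^{1-sD}.\tag{8}$$

The number $I$ is also the sum of the residues of $(b+x)^\omega\prod_j(x-\alpha_j)^{-D}$ at the nodes. Since $b+\alpha_j=x_j^p/a_j$, this gives
$$I=\sum_{j=0}^s\sum_{i=0}^{D-1}w_{ij}\binom\omega i\,x_j^{p(D-i)-1}a_j^{i-D}\cdot a_j^{1/p},$$
where $w_{ij}$ is the coefficient of $z^{D-1-i}$ in $\prod_{k\ne j}(z+\alpha_j-\alpha_k)^{-D}$. By the binomial series, $w_{ij}$ is a sum of at most $D^s$ products
$$\prod_{k\ne j}\binom{-D}{\nu_k}\Big(\frac{a_ja_k}{n(a_k-a_j)}\Big)^{D+\nu_k},\qquad0\le\nu_k<D.$$
So $|w_{ij}|\lesssim1$, and all denominators are cleared by the positive integer
$$Z=\Big(pn\prod_ja_j\prod_{j<k}(a_k-a_j)\Big)^{2sD}\lesssim1.$$
Thus $ZI=\sum_jr_ja_j^{1/p}$ with integers $r_j$ satisfying $|r_j|\lesssim b^D$.

*A small integer from $c$.* Since $y_j=(a_jc)^{1/p}(1+O(K/c))$, we have
$$\sum_jr_jy_j=c^{1/p}(ZI+\eta),\qquad|\eta|\lesssim b^D/c\le b^{-(s+1)D}.$$
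If $C$ is large, then (8) gives $|\eta|<|ZI|$. So the integer $\sum_jr_jy_j$ is nonzero, and by (7) and (8),
$$1\le2c^{1/p}|ZI|\lesssim b^{1-D/2}\le b^{-D/4}\le K^{-CD/4}.$$
This is false for large $C$. ∎

We also need Linnik's theorem, in the following form. There is an absolute constant $L_0\ge7$ such that
$$\sum_{\substack{q\le Q\\ q\equiv1\ (\mathrm{mod}\ r)}}\log q\ge\frac Q{r^2}\qquad\text{whenever }r\ge2\text{ and }Q\ge r^{L_0}.\tag{9}$$
For large $r$ this follows from the bound $\psi(Q;r,1)\gg Q/(\phi(r)\sqrt r)$ of [IK, Corollary 18.8], since higher prime powers contribute $O(\sqrt Q)$. For the remaining $r$ it follows from the prime number theorem in progressions, after enlarging $L_0$.

**Proof of Theorem 2.** *Elements at least $4n^2$.* Take any $m$ such elements of $A$. By Lemma 9 and (2), the bounds (6) hold for this set. All colours are at most $d$, so
$$\binom m2\ll m^{23/12}+\pi(d)m^{3/2}.$$
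Hence $m\ll\pi(d)^2\ll(d/\log d)^2$.

*Elements below $4n^2$.* If $|n|=1$, there are at most three. So assume that $|n|\ge2$ and $A\subseteq[1,4n^2]$. Put
$$m=|A|,\qquad\ell=\log(4n^2),\qquad r=\prod_{p\le d}p\le4^d,\qquad Q=(r^{L_0}\ell)^2.$$

Let $q\le Q$ be a prime with $q\equiv1\pmod r$ and $q\nmid n$. Let $B$ be the set of nonzero residues of $A$ modulo $q$. For a nonprincipal character $\chi$ modulo $q$, the circulant matrix $(\chi(x-y))_{x,y\in\mathbb F_q}$ has operator norm $\sqrt q$, since its nonzero eigenvalues are Gauss sums. Writing $\chi(ab+n)=\chi(a)\chi(b+n/a)$ gives Vinogradov's bound
$$\Big|\sum_{a,b\in B}\chi(ab+n)\Big|\le\sqrt q\,|B|.$$

Let $g$ be a primitive root modulo $q$. The coset $g(\mathbb F_q^\times)^r$ contains no $p$-th power with $p\le d$. So for $a,b\in B$ it can contain $ab+n$ only if $a=b$. By orthogonality,
$$r|B|\ge\sum_{\chi^r=\chi_0}\overline{\chi(g)}\sum_{a,b\in B}\chi(ab+n)\ge|B|^2-|B|-(r-1)\sqrt q\,|B|.$$
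Hence $A$ meets at most $|B|+1\le2r\sqrt Q$ classes modulo $q$.

We finish with Gallagher's count [G]. Suppose that $m\ge4r\sqrt Q$. By Cauchy–Schwarz, each such $q$ divides $a-b$ for at least
$$\frac{m^2}{2r\sqrt Q}-m\ge\frac{m^2}{4r\sqrt Q}$$
ordered pairs of distinct elements $a,b\in A$. Each pair satisfies $\sum_{q\mid a-b}\log q\le\ell$, and also $\sum_{q\mid n}\log q\le\ell$. Summing over $q$ with weight $\log q$ and using (9), we obtain
$$4r\sqrt Q\,\ell\ge\frac Q{r^2}-\ell\ge\frac Q{2r^2}.$$
Thus $r^{L_0}\le8r^3$, which is false. Therefore $m<4r^{L_0+1}\ell\ll e^{Ld}\log|n|$, with $L=(L_0+1)\log4$. ∎

The following statement is recorded as an open question in [CY, Section 2.2].

**Corollary 10.** *Let $n=\pm1$. If $A,B$ are sets of positive integers such that $ab+n$ is a square for all $a\in A$ and $b\in B$, then $\min(|A|,|B|)$ is bounded by an absolute constant.*

*Proof.* We may assume that both sets have at least twelve elements. Let $a_0<\dots<a_{11}$ and $b_0<\dots<b_{11}$ be their smallest elements. By symmetry, assume that $a_{11}\le b_{11}$. All but eleven elements of $B$ are then $2$-neighbours of $a_0,\dots,a_{11}$ that are at least $a_{11}>4$. Apply Lemma 9. ∎
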